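# A Short Proof of Optimal Distributed Detection Through One-Bit Quantized Consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Zhu and Chen that a connected sensor network, exchanging one-bit messages between neighbors, attains the error exponents of centralized detection. The proof applies to their algorithm with their parameters, on arbitrary connected graphs and with unbounded log-likelihood ratios. It covers the maximum *a posteriori* criterion and the Neyman-Pearson criterion with a constant or an exponential constraint. To each node we attach a surplus whose network total is conserved. One elementary inequality for this surplus shows both that the iteration becomes periodic and that it can oscillate only when the data average is near the quantizer threshold. No convex optimization and no earlier result on consensus is used. The argument also sharpens the error bound for oscillating runs.

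**Index Terms:** Distributed detection, quantized consensus, error exponent, conservation law, chip-firing.

## I. Introduction

For independent and identically distributed (i.i.d.) observations, an optimal centralized detector compares the average log-likelihood ratio (LLR) with a threshold. Limiting each sensor to a single bit usually lowers the error exponent in a parallel network [4], and it rules out exponential decay of the Bayesian error in a tandem network [5]. Zhu and Chen [1] proved that this loss disappears when neighbors may exchange single bits repeatedly. Their detector runs BQ-CADMM, a quantized consensus form of the alternating direction method of multipliers, on the local LLRs.

The difficulty lies in a deterministic statement, [1, Theorem 5]: the iteration either converges or cycles, and its outcome locates the data average relative to the threshold. The only proof we know is spread over [1] and its companion [2], and it has three parts:

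a) The multipliers are bounded [2, Lemma 2]; see also [3]. Hence there are finitely many states, the iteration becomes periodic, and all nodes have the same output sum over a period.

b) For convergent runs, the iteration is recast as a constrained least-squares method. The error bound then comes from optimality conditions and monotonicity of subgradients [2, Section III].

c) For cyclic runs, a second-order recursion is examined over four patterns of consecutive outputs, two of which require going back to the last switch. The resulting estimates are converted into quantization error bounds and averaged over a period [1, Appendix].

We keep the finite-state argument of a) and remove the machinery of b) and c). *Once the multiplier of each node is centered at its datum minus the threshold, the inequality that proves boundedness also proves the cyclic error bound.* The convergent bounds follow by adding the update equations. As in [1], the detection results then come from enclosing the acceptance region between two threshold tests, which we do once for all criteria.

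The argument has a close relative in parallel chip-firing [6]. There the number of chips is conserved, a vertex holding fewer chips than twice its degree stays below that level [7], and all vertices fire equally often in a period [8, Proposition 2.5]. The update rule here is different, so we prove what we need directly.

Section II fixes the problem and recalls the centralized benchmarks. Section III contains the entire analysis of the algorithm. Section IV deduces Theorems 6–9 of [1], Section V treats a fixed network, and Section VI concludes. The Appendix, which no proof uses, concerns the reading of a double limit in [1].

## II. Problem and Preliminary

### A. Problem Statement

The network is a connected simple undirected graph with $n\ge2$ nodes and $m<n^2/2$ edges, chosen arbitrarily for each $n$. Node $i$ has neighbor set $\mathcal N_i$ and degree $d_i\ge1$, so $\sum_i d_i=2m$.

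Node $i$ observes $y_i$. The observations $y^n=(y_1,\dots,y_n)$ are i.i.d. with law $P_1$ under $H_1$ and $P_2$ under $H_2$. These are distinct, mutually absolutely continuous laws on a Polish space, with densities $p_1,p_2$ relative to a common measure. We use the same symbols for the product laws and densities, and logarithms are natural. The local LLRs and their average are
$$r_i=\log\frac{p_1(y_i)}{p_2(y_i)},\qquad \bar r=\frac1n\sum_{i=1}^n r_i .$$

An acceptance region $\mathcal A_n$ for $H_1$ has error probabilities $\alpha_n=P_1(\mathcal A_n^c)$ and $\beta_n=P_2(\mathcal A_n)$. The three criteria are:

- **Neyman-Pearson, constant constraint:** maximize the exponent of $\beta_n$ subject to $\limsup\alpha_n\le\alpha$, where $0<\alpha<1$.
- **Maximum *a posteriori* (MAP):** maximize the exponent of $\pi_1\alpha_n+\pi_2\beta_n$ for positive priors $\pi_1,\pi_2$.
- **Neyman-Pearson, exponential constraint:** maximize the exponent of $\beta_n$ subject to $\alpha_n$ having exponent at least $\gamma$.

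### B. Preliminaries

Write $D_1=D(P_1\|P_2)$ and $D_2=D(P_2\|P_1)$ for the relative entropies, and put
$$C(P_1,P_2)=-\min_{0\le\lambda\le1}\log\int p_1(y)^\lambda p_2(y)^{1-\lambda}\,dy,\qquad
\Lambda^*(\tau)=\sup_{\lambda\in\mathbb R}\big\{\lambda\tau-\log\mathbb E_{P_1}e^{-\lambda r_1}\big\}.$$
Besides the weak law of large numbers, we use only the following textbook facts about centralized tests.

**Theorem 1** ([9, Section 3.4]).

a) (Stein) If $D_1<\infty$, any tests with $\limsup\alpha_n<1$ satisfy $\limsup-\frac1n\log\beta_n\le D_1$.

b) (Chernoff) For positive priors, any tests satisfy $\limsup-\frac1n\log(\pi_1\alpha_n+\pi_2\beta_n)\le C(P_1,P_2)$.

c) For $\tau\in(-D_1,D_2)$, the tests $\mathcal B_n(\tau)=\{\bar r>-\tau\}$ satisfy
$$-\tfrac1n\log\alpha_n\to\Lambda^*(\tau),\qquad -\tfrac1n\log\beta_n\to\Lambda^*(\tau)-\tau .$$

The function $\Lambda^*$ is finite and convex, hence continuous, on $(-D_1,D_2)$. For $\gamma\in(0,D_2)$, the test in c) with $\Lambda^*(\tau)=\gamma$ has the best centralized exponent under the exponential constraint [10, Chapter 16].

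## III. Consensus Using One-Bit Messages

In this section the $r_i$ are arbitrary real numbers. Fix $a\in\mathbb R$, $0<\delta<\Delta$, and $\rho>0$. The quantizer of [1] has threshold $\theta=a+\Delta-\delta$:
$$\mathcal Q_\delta(x)=\begin{cases}a,&x\le\theta,\\ a+\Delta,&x>\theta.\end{cases}$$

**Algorithm 1** (BQ-CADMM [1]). Start from $x_i^0=\mu_i^0=0$. With $q_i^k=\mathcal Q_\delta(x_i^k)$, iterate
$$x_i^{k+1}=\frac{r_i-\mu_i^k+\rho\sum_{j\in\mathcal N_i}(q_i^k+q_j^k)}{1+2\rho d_i},\qquad
\mu_i^{k+1}=\mu_i^k+\rho\sum_{j\in\mathcal N_i}(q_i^{k+1}-q_j^{k+1}).$$

Call node $i$ *low* at time $k$ if $x_i^k\le\theta$, and *high* otherwise. Define its centered message and its *surplus* by
$$s_i^k=q_i^k-\theta\in\{\delta-\Delta,\ \delta\},\qquad z_i^k=r_i-\theta-\mu_i^k .$$
The two updates become
$$(1+2\rho d_i)(x_i^{k+1}-\theta)=z_i^k+\rho\sum_{j\in\mathcal N_i}(s_i^k+s_j^k),\tag{1}$$
$$z_i^{k+1}=z_i^k+\rho\sum_{j\in\mathcal N_i}(s_j^{k+1}-s_i^{k+1}).\tag{2}$$
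Equation (2) says that each high node passes the amount $\rho\Delta$ to each low neighbor. The total surplus is therefore conserved:
$$\sum_i z_i^k=n(\bar r-\theta)\quad\text{for all }k.\tag{3}$$

**Lemma 1.** Let $h_i=3\rho d_i\Delta$. For every $k\ge0$,
$$\begin{aligned}
z_i^k\le z_i^{k+1}&<h_i&&\text{if $i$ is low at time $k+1$},\\
z_i^k\ge z_i^{k+1}&>-h_i&&\text{if $i$ is high at time $k+1$}.
\end{aligned}$$
Consequently $|z_i^k|\le\max\{|z_i^0|,h_i\}$, and each of the inequalities $z_i^k<h_i$ and $z_i^k>-h_i$, once true, stays true.

*Proof.* Suppose $i$ is low at time $k+1$. The left side of (1) is nonpositive and every $|s_j^k|<\Delta$, so $z_i^k<2\rho d_i\Delta$. By (2), the node then gains between $0$ and $\rho d_i\Delta$. The high case is the same with signs reversed, and the consequences follow by induction on $k$. ∎

**Theorem 2.** There are integers $T\ge1$ and $0\le t\le T$ such that, from some time on, $x_i^{k+T}=x_i^k$ for all $i$ and every node is high exactly $t$ times per period. Moreover:

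- if $t=0$ (the algorithm *converges at* $a$), then $\bar r-\theta\le4\rho\frac mn(\Delta-\delta)$;
- if $t=T$ (it *converges at* $a+\Delta$), then $\bar r-\theta>-4\rho\frac mn\delta$;
- if $0<t<T$ (it *cycles*), then $|\bar r-\theta|<6\rho\frac mn\Delta$.

*Proof.* Each $z_i^k$ lies in $z_i^0+\rho\Delta\mathbb Z$ and is bounded by Lemma 1. So the state $(s^k,z^k)$ takes finitely many values. It determines $x^{k+1}$ and the next state, so all variables eventually have a common period $T$.

Let node $i$ be high $t_i$ times per period. Summing (2) over a period gives $\sum_{j\in\mathcal N_i}(t_j-t_i)=0$. Thus every neighbor of a node with maximal $t_i$ is also maximal. By connectivity, all $t_i$ equal one number $t$.

*Convergent case.* Eventually all $s_i^k$ equal one value $s$. Summing (1) over $i$ and using (3),
$$\sum_i(1+2\rho d_i)(x_i^{k+1}-\theta)=n(\bar r-\theta)+4\rho ms .$$
If $t=0$, the left side is nonpositive and $s=\delta-\Delta$. If $t=T$, it is positive and $s=\delta$. These are the first two bounds.

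*Cyclic case.* Every node is both low and high in each period, so Lemma 1 gives $|z_i^k|<h_i$ for all $i$ and all large $k$. By (3),
$$n|\bar r-\theta|<\sum_i h_i=6\rho m\Delta .\qquad∎$$

*Remark 1.* Theorem 2 contains [1, Theorem 5]. Let $\mathcal T$ be the projection onto $[a,a+\Delta]$. The two convergent bounds give, respectively,
$$|a-\mathcal T(\bar r)|\le\max\{0,\bar r-a\}\le\big(1+4\rho\tfrac mn\big)(\Delta-\delta),$$
$$|a+\Delta-\mathcal T(\bar r)|\le\max\{0,a+\Delta-\bar r\}<\big(1+4\rho\tfrac mn\big)\delta,$$
which are the bounds stated there. In a cycle we have $T\ge2$, and the outputs of every node sum to $Ta+t\Delta$ over a period. The cyclic bound of [1] is $6\rho n\Delta$. Ours is smaller by the factor $n^2/m$, which always exceeds $2$ and exceeds $n$ on a tree.

## IV. Optimal Error Exponents

Run Algorithm 1 on the local LLRs. As in [1], let $\mathcal A_n$ be the set of $y^n$ for which it cycles or converges at $a+\Delta$. For any fixed node, this is the event that the node is high infinitely often, so it is measurable and all nodes reach the same decision. Put
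$$\varepsilon=6\rho\frac mn\Delta<3\rho n\Delta .$$
Theorem 2 gives
$$\bar r>\theta-\varepsilon\ \text{ on }\mathcal A_n,\qquad \bar r<\theta+\varepsilon\ \text{ on }\mathcal A_n^c .\tag{4}$$
This is the only property of the algorithm needed in the remaining proofs.

### A. Neyman-Pearson Criterion with Constant Constraint

**Theorem 3** (cf. [1, Theorem 6]). Let $0<\delta<D_1<\infty$, $a=0$, $\Delta=D_1$, and $\rho\le\frac{\delta}{6nD_1}$. This includes the choice $\rho=\min\{\frac{\delta}{6nD_1},\frac n{4m}\}$ of [1]. Then $\alpha_n\to0$ and
$$D_1-\tfrac32\delta\le\liminf_{n\to\infty}-\tfrac1n\log\beta_n\le\limsup_{n\to\infty}-\tfrac1n\log\beta_n\le D_1 .\tag{5}$$
In particular, $\alpha_n<\delta/2$ for large $n$, and both limits in (5) tend to $D_1$ as $\delta\to0$. For a suitable sequence $\delta=\delta_n\to0$, one has $\alpha_n\to0$ and $-\frac1n\log\beta_n\to D_1$.

*Proof.* Here $\theta=D_1-\delta$ and $\varepsilon<\delta/2$. By (4) and the weak law,
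$$\alpha_n\le P_1(\bar r<D_1-\delta/2)\to0,\qquad
\beta_n=\int_{\mathcal A_n}e^{-n\bar r}\,dP_1\le e^{-n(D_1-3\delta/2)} .$$
Theorem 1a) gives the upper bound in (5). Since $\bar r\to D_1$ in $P_1$-probability, the same display holds with $\delta=\delta_n$ when $\delta_n\to0$ slowly enough. ∎

### B. MAP Criterion

**Theorem 4** (cf. [1, Theorem 7]). Let $a=-1$, $\Delta=2$, $\delta=1$, and $\rho\le\frac1{4m}$. This includes the choice $\rho=\frac1{12n^2}$ of [1]. Then for every $n$,
$$\alpha_n+\beta_n\le e^{3-nC(P_1,P_2)},\tag{6}$$
and $-\frac1n\log(\pi_1\alpha_n+\pi_2\beta_n)\to C(P_1,P_2)$ for all positive priors.

*Proof.* Here $\theta=0$ and $n\varepsilon\le3$. By (4), $p_2(y^n)\le e^3p_1(y^n)$ on $\mathcal A_n$, and $p_1(y^n)\le e^3p_2(y^n)$ on $\mathcal A_n^c$. Hence, for $0\le\lambda\le1$,
$$\alpha_n+\beta_n\le e^3\int\min\{p_1(y^n),p_2(y^n)\}\,dy^n\le e^3\Big(\int p_1(y)^\lambda p_2(y)^{1-\lambda}\,dy\Big)^n .$$
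Minimizing over $\lambda$ gives (6), and Theorem 1b) gives the converse. ∎

For $W\ge2$ hypotheses, the detector of [1] makes $W-1$ runs. It starts with hypothesis $1$, tests the current survivor against hypotheses $2,\dots,W$ in turn using Theorem 4, and outputs the final survivor $\hat w$.

**Theorem 5** (cf. [1, Theorem 8]). Let $P_1,\dots,P_W$ be distinct and mutually absolutely continuous, with positive priors. The error probability $P_e=\sum_w\pi_wP_w(\hat w\ne w)$ satisfies
$$-\tfrac1n\log P_e\to\min_{w\ne w'}C(P_w,P_{w'}).$$

*Proof.* The true hypothesis is eliminated only if it loses a pairwise test. So (6) gives
$$P_w(\hat w\ne w)\le\sum_{w'\ne w}e^{3-nC(P_w,P_{w'})}.$$
Conversely, for any detector and any $w\ne w'$, the region $\{\hat w=w\}$ tests $P_w$ against $P_{w'}$ with both errors at most $P_e/\min_v\pi_v$. Apply Theorem 1b) to the minimizing pair. ∎

### C. Neyman-Pearson Criterion with Exponential Constraint

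**Theorem 6** (cf. [1, Theorem 9]). Let $D_1,D_2<\infty$ and $\tau\in(-D_1,D_2)$. Take $a=-D_2$, $\Delta=D_1+D_2$, $\delta=D_1+\tau$, and any step sizes with $\rho m/n\to0$. This includes the choice $\rho=\frac1{6n^2\Delta}$ of [1]. Then
$$-\tfrac1n\log\alpha_n\to\Lambda^*(\tau),\qquad-\tfrac1n\log\beta_n\to\Lambda^*(\tau)-\tau .$$

*Proof.* Here $\theta=-\tau$ and $\varepsilon\to0$. Fix $\eta>0$ with $\tau\pm\eta\in(-D_1,D_2)$. For large $n$, (4) gives
$$\mathcal B_n(\tau-\eta)\subseteq\mathcal A_n\subseteq\mathcal B_n(\tau+\eta).$$
Each error probability of $\mathcal A_n$ thus lies between those of the two enclosing tests. Apply Theorem 1c) to both, let $\eta\to0$, and use the continuity of $\Lambda^*$. ∎

Choosing $\tau$ with $\Lambda^*(\tau)=\gamma$ gives the centralized optimum.

### D. Remarks

*1) Step size:* The simulations in [1] use $\rho=\frac1{4m}$ and restart with $\rho=\frac1{12n^2}$ when a cycle occurs. Theorem 4 shows that the optimal exponent is attained without the restart.

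*2) The double limit:* In [1, Theorem 6], the conclusion is written as $\lim_{\delta\to0}\lim_{n\to\infty}-\frac1n\log\beta_n=D_1$. The proof there bounds the lower and upper limits in $n$, as (5) does. This reading is necessary: the Appendix shows that the inner limit need not exist for an arbitrary sequence of graphs.

## V. Performance on a Fixed Network

The non-asymptotic result of [1, Section V] also follows from (4). Fix $n$ and a centralized test $\mathcal A_n^*=\{\bar r>\tau^*\}$. Take $a=\tau^*-1$, $\Delta=2$, and $\delta=1$, so that $\theta=\tau^*$. The regions $\mathcal A_n$ and $\mathcal A_n^*$ can differ only where $|\bar r-\tau^*|<\varepsilon$. Hence, for $w=1,2$,
$$|P_w(\mathcal A_n)-P_w(\mathcal A_n^*)|\le P_w\big(|\bar r-\tau^*|<12\rho\tfrac mn\big).$$
As $\rho\to0$, the right side tends to $P_w(\bar r=\tau^*)$. Both error probabilities therefore approach their centralized values whenever $\bar r$ has no atom at $\tau^*$.

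## VI. Conclusion and Discussion

With a one-bit quantizer, BQ-CADMM moves a conserved surplus from high nodes to low neighbors, and a node that has been both high and low holds little surplus. These two facts make the detector an approximate threshold test of the average LLR, from which all the optimality theorems of [1] follow.

Like the original proof, ours obtains periodicity by counting states and gives no useful bound on the number of iterations. The surplus description may help with that question, since polynomial stabilization bounds are known for related chip-firing games [7].

## Appendix: The Inner Limit Need Not Exist

Let $P_1$ and $P_2$ be Bernoulli with parameters $1/10$ and $1/20$. In Theorem 3, fix any $\delta\le D_1/2$, so that $\theta\ge D_1/2$. The step size of [1] equals $\rho=\frac{\delta}{6nD_1}$, because this is less than $\frac1{6n}<\frac n{4m}$.

On a path, $\varepsilon<\delta/n$. By (4), $\mathcal A_n\supseteq\{\bar r>\theta+0.01\delta\}$ for $n\ge100$.

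On a complete graph with $n\ge10$, we claim that $\mathcal A_n\subseteq\{\bar r>\theta+0.07\delta\}$. Let $y^n\in\mathcal A_n$ contain a fraction $f$ of ones. If $f>1/10$, then $\bar r>D_1=\theta+\delta$, so assume $f\le1/10$. The nodes observing $0$ evolve identically, start low, and first become high at some time $k+1$. For each of them, (1) gives
$$z_i^k>\rho\big(2(n-1)\theta-fnD_1\big)\ge0.8\,\rho nD_1 .$$
A node observing $1$ has $z_i^0=\log2-\theta>0$, so $z_i^k>-3\rho nD_1$ by Lemma 1. Now (3) gives
$$\bar r-\theta>(0.9\cdot0.8-0.1\cdot3)\,\rho nD_1=0.07\delta,$$
as claimed.

For $0<u<D_1$, the test $\{\bar r>u\}$ has type-II exponent $D(\mathrm{Bernoulli}(f_u)\|P_2)$, where $f_u\in(1/20,1/10)$ is the fraction of ones at which $\bar r=u$. This exponent is strictly increasing in $u$. If the graphs alternate between paths and complete graphs, $-\frac1n\log\beta_n$ therefore has no limit.

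## References

[1] S. Zhu and B. Chen, "Distributed detection in ad hoc networks through quantized consensus," arXiv:1612.01904, 2016.

[2] S. Zhu and B. Chen, "Distributed average consensus with bounded quantizer and unbounded input," arXiv:1602.04193, 2016.

[3] S. Zhu, M. Hong, and B. Chen, "Quantized consensus ADMM for multi-agent distributed optimization," arXiv:1510.08736, 2015.

[4] J. N. Tsitsiklis, "Decentralized detection by a large number of sensors," *Math. Control Signals Systems*, vol. 1, no. 2, pp. 167–182, 1988.

[5] W. P. Tay, J. N. Tsitsiklis, and M. Z. Win, "On the subexponential decay of detection error probabilities in long tandems," *IEEE Trans. Inf. Theory*, vol. 54, no. 10, pp. 4767–4771, 2008.

[6] J. Bitar and E. Goles, "Parallel chip firing games on graphs," *Theoret. Comput. Sci.*, vol. 92, pp. 291–300, 1992.

[7] P. M. Kominers and S. D. Kominers, "Candy-passing games on general graphs, I and II," arXiv:0807.4450 and arXiv:0807.4655, 2008.

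[8] T.-Y. Jiang, "On the period lengths of the parallel chip-firing game," arXiv:1003.0943, 2010.

[9] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. Springer, 2009.

[10] Y. Polyanskiy and Y. Wu, *Information Theory: From Coding to Learning*. Cambridge University Press, 2025.
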